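\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\iK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ball}{\mathbf B}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cat}{{}^\frown}

\numberwithin{equation}{section}

\begin{document}

\title[Scattered $C^*$-algebras and Radon--Nikod\'ym compacta]
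{Scattered $C^*$-algebras, subprojectivity,\\ and Radon--Nikod\'ym compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^*$-algebra is subprojective exactly when it is scattered.
This confirms a conjecture of Oikhberg and Spinu, and removes its separability
assumption. We then show that the Banach space theory of scattered $C^*$-algebras
does not reduce to the commutative case: there is, in ZFC, such an algebra,
with only two-dimensional irreducible representations, which embeds into no
quotient of $C(L)$ with $L$ scattered. Its dual ball contains a Radon--Nikod\'ym
compact space which is not a continuous image of any totally disconnected
Radon--Nikod\'ym compact space, and which does not embed into the probability
measures on any scattered compact space. Two problems on the structure of
Radon--Nikod\'ym compacta are thereby solved in the negative.
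\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

The subject of this paper is the Banach space structure of scattered $C^*$-algebras.
Subspaces are always closed, and compact spaces are Hausdorff.

Following Whitley \cite{Whi}, we say that a Banach space $X$ is \emph{subprojective}
if inside each infinite dimensional subspace one can find an infinite dimensional
subspace which is complemented in $X$. A basic example is $C(L)$, where the compact
space $L$ is \emph{scattered}, that is, has no non-empty perfect subset. In fact,
three conditions are equivalent: $L$ is scattered; $C(L)$ is subprojective; $C(L)$ is
an \emph{Asplund space}, meaning that all its separable subspaces have separable duals
(see \cite{PS, LPP, Fab}).

A $C^*$-algebra is \emph{scattered} if its positive functionals are sums of pure ones
\cite{Je}. In their study of subprojectivity, Oikhberg and Spinu used continuous fields
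to show that separable scattered CCR algebras are subprojective. They conjectured that,
among separable $C^*$-algebras, subprojectivity characterizes the scattered ones
\cite[Section 4.3]{OS}. Later work on scattered spaces, such as \cite{GGP, GP}, deals
with commutative algebras and their vector-valued versions. Our first result settles
the conjecture, for algebras of any density.

\begin{theorem}\label{t:subproj}
For a $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is scattered.
\item Every infinite dimensional subspace of $\A$ contains a copy of $c_0$ or of $\ell_2$
which is complemented in $\A$.
\item $\A$ is subprojective.
\end{enumerate}
\end{theorem}

One may ask whether, from the Banach space point of view, scattered $C^*$-algebras
can be obtained from the commutative ones by passing to subspaces and quotients.
The same can be asked of all Asplund spaces. Our main construction shows that this
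fails already for a field of $2 \times 2$ matrices.

\begin{theorem}\label{t:algebra}
There is a scattered $C^*$-algebra $\A$ of density $\cont = 2^{\aleph_0}$, all of whose
irreducible representations are two-dimensional, with the following properties.
\begin{enumerate}
\item Every separable subspace of $\A$ lies in an ideal which is $*$-isomorphic to
$C_0(U, M_2)$, for a countable locally compact space $U$.
\item If $L$ is a scattered compact space, then $\A$ is not isomorphic to a subspace of
a quotient of $C(L)$. More generally, if an operator from a subspace of $C(L)$ to a
Banach space $Y$ has dense range, then $\A$ does not embed into $Y$.
\end{enumerate}
In particular, the Banach space $\A$ is not isomorphic to any commutative $C^*$-algebra.
\end{theorem}

The obstruction is topological. A compact space is \emph{Radon--Nikod\'ym} (RN for short)
if it is homeomorphic to a weak$^*$ compact subset of the dual of an Asplund space.
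Namioka \cite{Nam} introduced this class, which contains both the Eberlein and the
scattered compacta. If $L$ is scattered, then the space $\Prob(L)$ of Radon probability
measures on $L$ is RN. The totally disconnected RN compacta are well understood: they
embed into countable products of scattered compacta \cite{Arv}. Every Eberlein compact
space is a continuous image of a totally disconnected one \cite{BRW}. This leads to two
problems on the structure of the class (\cite{AK} surveys the open problems on RN compacta).
\begin{itemize}
\item Does every RN compact space embed into $\Prob(L)$, for some scattered compact $L$?
\item Is every RN compact space a continuous image of a totally disconnected RN compact space?
\end{itemize}
As far as we know, both have remained open, even consistently. The closest result is due
to Avil\'es and Koszmider \cite{AvKo}, who found a continuous image of a totally
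disconnected RN compact space which is not RN. We answer both questions in ZFC.

\begin{theorem}\label{t:RN}
There is an RN compact space $K$ of weight $\cont$ such that:
\begin{enumerate}
\item $K$ is not a continuous image of a closed subset of $\Prob(L)$, for any scattered
compact space $L$. In particular, $K$ does not embed into $\Prob(L)$.
\item $K$ is not a continuous image of a totally disconnected RN compact space.
\item $C(K)$ is not isomorphic to $C(K_0)$, for any totally disconnected compact space $K_0$.
\end{enumerate}
\end{theorem}

Part (3) says that Milutin's theorem has no analogue for RN compacta. The first compact
space with this property was constructed by Koszmider \cite{Ko}. Neither that space nor
the example of \cite{AvKo} is RN.

Section \ref{s:subproj} contains the proof of Theorem \ref{t:subproj}. It also shows that,
unlike in the commutative case, the norms of the projections cannot be controlled
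(Proposition \ref{p:not unif}).

In Section \ref{s:field} we build a circle bundle over the binary tree of height $\omega_1$.
Its key property is that a closed set lying over a large part of the tree must contain
an entire fiber (Lemma \ref{l:fiber}). The space $K$ is the one-point compactification
of this bundle, and $\A$ is the associated field of matrices.

In Section \ref{s:measures} we prove that any description of the bundle by measures on
a scattered space would produce a large closed set with scattered fibers. The points of
that set are the midpoints of certain arcs of maximal length.
Theorems \ref{t:algebra} and \ref{t:RN} are deduced in Section \ref{s:RN}.

Some ingredients have earlier sources. Twisting $M_2$-valued functions along convergent
sequences goes back to Akemann and Doner \cite{AD}. The stabilization of monotone
functions on a tree was used by Haydon \cite{Hay} in renorming theory. The choice of the
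twisting is a Bernstein-type diagonalization, of the kind known as a black box;
\cite{AvKo} also relies on a guessing argument available in ZFC.

Our notation for Banach spaces follows \cite{LT}. We write $\ball(X)$ for the closed unit
ball of $X$, and $\T$ for the unit circle, with the distance $|z - z'|$. Dual balls and
sets of measures carry the weak$^*$ topology.

\section{Subprojectivity of $C^*$-algebras}\label{s:subproj}

In this section all subspaces are infinite dimensional. We use the following known
characterizations \cite{Je, Hur, Chu} (see also \cite[Theorem 1.4]{GK}).
A $C^*$-algebra $\A$ is scattered if and only if any one of these conditions holds:
\begin{itemize}
\item every non-zero quotient $C^*$-algebra $\B$ of $\A$ has a \emph{minimal projection},
that is, a projection $p \neq 0$ with $p \B p = \C p$;
\item every self-adjoint element of $\A$ has countable spectrum;
\item $\A$ is an Asplund space.
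\end{itemize}
Recall that an operator is \emph{strictly singular} if it is not an isomorphism on any
subspace. The strictly singular operators between two given spaces form a closed linear space.

Let $\A$ be a $C^*$-algebra. Call a subspace $Y \subset \A$ \emph{exceptional} if it contains
no copy of $c_0$, and every operator from $\A$ to a Hilbert space is strictly singular on $Y$.
The main step towards Theorem \ref{t:subproj} is:

\begin{proposition}\label{p:exceptional}
A scattered $C^*$-algebra has no exceptional subspaces.
\end{proposition}

Subspaces of exceptional subspaces are exceptional. Moreover, if $S : \A \to \A$ is an
isomorphism on an exceptional subspace $Y$, then $S(Y)$ is exceptional. Consequently, the
operators on $\A$ which are strictly singular on every exceptional subspace form a closed
two-sided ideal in the algebra of all operators on $\A$. Let $J$ be the set of those
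$a \in \A$ for which both multiplication operators $x \mapsto ax$ and $x \mapsto xa$ belong
to this ideal. Then $J$ is a closed two-sided ideal of $\A$. Denote by $q : \A \to \A/J$
the quotient map.

\begin{lemma}\label{l:quotient}
If $Y$ is exceptional, then $q|_Y$ is not strictly singular.
\end{lemma}

\begin{proof}
Assume that $q|_Y$ is strictly singular. We construct norm one vectors $y_n \in Y$ and
elements $a_n \in J$ with $\|y_n - a_n\| < 2^{-n}$, so that the numbers
$$
M_0 = 0, \qquad
M_n = \sup \Big\{ \Big\| \sum_{k \leq n} \alpha_k a_k \Big\| : |\alpha_k| \leq 1 \Big\}
$$
satisfy $M_n \leq \max\{M_{n-1}, 1\} + 4 \cdot 2^{-n}$.

Suppose $a_1, \ldots, a_{n-1}$ have been chosen. An approximate unit of $J$ provides a
positive contraction $e \in J$ with $\sum_{k<n} \|a_k - e a_k e\| < 2^{-n}$.
The operator $y \mapsto (qy, ey, ye)$ is strictly singular on $Y$, so there is a norm one
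$y_n \in Y$ for which $\|q y_n\|$, $\|e y_n\|$ and $\|y_n e\|$ are all less than $2^{-n}$.
Pick $a_n \in J$ with $\|y_n - a_n\| < 2^{-n}$. Computing in the unitization, we get
$$
\|a_n - (1-e) y_n (1-e)\| < 3 \cdot 2^{-n} .
$$
Since $e^2 + (1-e)^2 \leq 1$, the element
$$
e x e + (1-e) y (1-e) =
\begin{pmatrix} e & 1-e \end{pmatrix}
\begin{pmatrix} x & 0 \\ 0 & y \end{pmatrix}
\begin{pmatrix} e \\ 1-e \end{pmatrix}
$$
has norm at most $\max\{\|x\|, \|y\|\}$, for any $x, y \in \A$. Taking
$x = \sum_{k<n} \alpha_k a_k$ and $y = \alpha_n y_n$ gives the required bound on $M_n$.

It follows that $M_n \leq 5$, and hence $\|\sum_{k \leq n} \alpha_k y_k\| \leq 6 \max_k |\alpha_k|$,
for every $n$. Thus the series $\sum_n y_n$ is weakly unconditionally Cauchy, but not
convergent. By the Bessaga--Pe{\l}czy\'nski theorem \cite[Section 2.e]{LT}, $Y$ contains $c_0$.
This is a contradiction.
\end{proof}

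\begin{proof}[Proof of Proposition \ref{p:exceptional}]
By Lemma \ref{l:quotient}, it is enough to show that $J = \A$. If not, then $\B = \A/J$
has a minimal projection $p = q(a)$. The space $p\B$ is isometric to a Hilbert space, with
the inner product determined by $x y^* = \langle x, y \rangle p$. The same holds for $\B p$.

Suppose $x \mapsto ax$ is an isomorphism on an exceptional subspace $Y$. Then $aY$ is
exceptional, so by Lemma \ref{l:quotient}, $q$ is an isomorphism on a subspace of $aY$.
Therefore the operator $x \mapsto q(ax)$, which maps $\A$ into the Hilbert space $p\B$, is
an isomorphism on a subspace of $Y$. This is impossible. Hence $x \mapsto ax$ is strictly
singular on every exceptional subspace. Using $\B p$, we obtain the same conclusion for
$x \mapsto xa$. Thus $a \in J$ and $p = 0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subproj}]
$(1) \Rightarrow (2)$. Let $Y$ be a subspace of $\A$. By Proposition \ref{p:exceptional},
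one of two cases occurs.

(i) An operator $V$ from $\A$ to a Hilbert space is an isomorphism on a separable subspace
$Z \subset Y$. Then $Z$ is isomorphic to $\ell_2$. If $Q$ is the orthogonal projection onto
$V(Z)$, then $(V|_Z)^{-1} Q V$ projects $\A$ onto $Z$.

(ii) $Y$ contains a sequence $(y_n)$ equivalent to the canonical basis of $c_0$.
Extend its biorthogonal functionals to a bounded sequence $(f_n)$ in $\A^*$.
The dual ball of an Asplund space is sequentially compact \cite{Nam}, so after passing to
a subsequence we may assume that $(f_n)$ is weak$^*$ convergent. Then
$x \mapsto \sum_n (f_{2n} - f_{2n+1})(x) \, y_{2n}$ is a bounded projection from $\A$ onto
the closed span of $(y_{2n})$.

The implication $(2) \Rightarrow (3)$ is trivial.

$(3) \Rightarrow (1)$. If $\A$ is not scattered, it has a self-adjoint element with
uncountable spectrum. By Milutin's theorem, the $C^*$-algebra generated by this element
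contains an isomorphic copy of $C[0,1]$. The latter space is not subprojective, since it
contains $\ell_2$ but has no complemented copy of it. As subprojectivity passes to
subspaces, $\A$ is not subprojective.
\end{proof}

A space is \emph{uniformly subprojective} if the projections in the definition of
subprojectivity can be chosen with a common bound on their norms. This is so for $C(L)$
with $L$ countable \cite[Section 2]{OS}, but the non-commutative case is different.

\begin{proposition}\label{p:not unif}
There is a separable scattered $C^*$-algebra which is not uniformly subprojective.
\end{proposition}

\begin{proof}
Let $\B_N$ be the $N$-th tensor power of $\iK(\ell_2) + \C \one$, acting on
$\ell_2^{\otimes N}$. It has a finite composition series whose factors are finite sums of
copies of $\iK(\ell_2)$ and $\C$. Hence the $c_0$-sum of the algebras $\B_N$ has separable
dual, and is scattered. We find a subspace $Y_N \subset \B_N$ such that every projection
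from $\B_N$ onto a subspace of $Y_N$ has norm at least $\sqrt{N}/2$.

Fix a unit vector $\xi \in \ell_2$. For $h \perp \xi$, let $c(h)$ be the rank one operator
$\langle \cdot, \xi \rangle h$, and put
$$
y(h) = \sum_{i=1}^N \one^{\otimes (i-1)} \otimes c(h) \otimes \one^{\otimes (N-i)} .
$$
By unitary invariance, $\|y(h)\| = \gamma \|h\|$, where $\gamma$ depends only on $N$.
If $\|h\| = 1$ and $\eta = (\xi + h)/\sqrt{2}$, then
$\langle y(h) \eta^{\otimes N}, \eta^{\otimes N} \rangle = N/2$. Thus $\gamma \geq N/2$.
The range $Y_N$ of the map $y$ is isometric to a Hilbert space.

Let $Q$ be a projection from $\B_N$ onto a subspace of $Y_N$. Choose orthonormal vectors
$h_1, \ldots, h_m$ so that each $y_n = y(h_n)$ is in the range of $Q$.
The operators $\sum_n c(h_n)^* \otimes c(h_n)$, $\sum_n c(h_n) \otimes c(h_n)^*$ and
$\sum_n c(h_n) c(h_n)^*$ are partial isometries, while $\|\sum_n c(h_n)^* c(h_n)\| = m$.
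Expanding the products, we get
$$
\Big\| \sum_n y_n^* y_n \Big\| \leq mN + N^2, \qquad \Big\| \sum_n y_n y_n^* \Big\| \leq N^2 .
$$
The non-commutative little Grothendieck inequality \cite{Haa} states that
$\sum_n \|V x_n\|^2 \leq \|V\|^2 (\|\sum_n x_n^* x_n\| + \|\sum_n x_n x_n^*\|)$ for every
operator $V$ from a $C^*$-algebra to a Hilbert space. For $V = Q$ it gives
$m \gamma^2 \leq \|Q\|^2 (mN + 2N^2)$. Letting $m \to \infty$, we obtain $\|Q\|^2 \geq N/4$.
\end{proof}

\section{A continuous field on a tree}\label{s:field}

Here we construct the algebra $\A$ and the compact space $K$.

\subsection{The tree}

Let $\Gamma$ be the set of all sequences of zeroes and ones whose length is a countable
ordinal. It has cardinality $\cont$. We write $s \leq t$ if $t$ extends $s$. The empty
sequence is denoted by $0$, the longest common initial segment of $s$ and $t$ by
$s \wedge t$, and the extension of $t$ by one digit $i$ by $t \cat i$.
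Intervals have their usual meaning, and $\Gamma_r = \{t : t \geq r\}$.

Give $\Gamma$ the topology with the base consisting of $\{0\}$ and the intervals $(s,t]$.
Then $\Gamma$ is Hausdorff and locally compact. Each set $[0,t]$ is countable, compact and
open, and $[0,s] \cap [0,t] = [0, s \wedge t]$. Each set $\Gamma_r$ is closed.
Every non-decreasing sequence in $\Gamma$ has a supremum, and converges to it.

A set $D \subset \Gamma$ is \emph{cofinal above $r$} if it meets $\Gamma_t$ for every
$t \geq r$. We call $D$ \emph{large} if it is cofinal above some $r$.

\begin{lemma}\label{l:tree}
(a) If a countable union of subsets of $\Gamma$ is large, then one of these subsets is large.

(b) If $g : \Gamma_r \to [0,1]$ is non-increasing, then $g$ is constant on $\Gamma_{r'}$ for
some $r' \geq r$.
\end{lemma}

\begin{proof}
(a) Suppose $\bigcup_n D_n$ is cofinal above $r$, and no $D_n$ is large. Choose
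$r \leq r_1 \leq r_2 \leq \ldots$ with $D_n \cap \Gamma_{r_n} = \emptyset$. Then
$\sup_n r_n$ has no extension in $\bigcup_n D_n$, a contradiction.

(b) Let $r_0 = r$, and choose $r_{n+1} \geq r_n$ with
$g(r_{n+1}) < \inf_{\Gamma_{r_n}} g + 2^{-n}$. Put $r' = \sup_n r_n$. For $t \geq r'$ and any
$n$, we have $g(r') \geq g(t) > g(r_{n+1}) - 2^{-n} \geq g(r') - 2^{-n}$.
\end{proof}

The next lemma provides the twisting. The functions $e_t$ in it are not continuous; only
their ratios are.

\begin{lemma}\label{l:twist}
There are functions $e_t : [0,t] \to \T$ $(t \in \Gamma)$, with $e_t(t) = 1$, so that:
\begin{enumerate}
\item For any $s, t \in \Gamma$, the function $e_t \overline{e_s}$ is continuous on $[0, s \wedge t]$.
\item For any large set $D$ and any function $z : D \to \T$, there are
$t_0 < t_1 < \ldots$ in $D$, with supremum $t$, such that every point of $\T$ is a cluster
point of the sequence $\big( z(t_n) \overline{e_t(t_n)} \big)_n$.
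\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{scheme} is a family of pairs $(t_\sigma, z_\sigma) \in \Gamma \times \T$, indexed by
the finite $0$--$1$ sequences $\sigma$, such that $t_{\sigma \cat i} \geq t_\sigma \cat i$ for
$i = 0, 1$. Given a scheme and $b \in \{0,1\}^{\N}$, put $t_b = \sup_n t_{b|n}$. This node has
limit length, and different $b$ give different nodes. There are $\cont^{\aleph_0} = \cont$
schemes. List them in order type $\cont$. At each stage fewer than $\cont$ nodes have been
used, so we can assign to each scheme one of its nodes $t_b$ in such a way that no node is
assigned twice.

Fix a sequence $(\zeta_n)$ which is dense in $\T$. We define $e_t$ by recursion on the length
of $t$, always setting $e_t(t) = 1$. If $t = s \cat i$, let $e_t = e_s$ on $[0,s]$.
If $t$ has limit length, select nodes $t_0 < t_1 < \ldots$ with supremum $t$, and numbers
$\lambda_n \in \T$, as follows. If $t$ is the node $t_b$ assigned to a scheme, take
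$$
t_n = t_{b|n}, \qquad \lambda_n = z_{b|n} \overline{\zeta_n} .
$$
Otherwise, make any choice. Let $I_0 = [0,t_0]$ and $I_n = (t_{n-1}, t_n]$ for $n \geq 1$,
and define $e_t = \lambda_n e_{t_n}$ on $I_n$.

To prove (1), it suffices to treat $s < t$, because in general
$e_t \overline{e_s} = (e_t \overline{e_{s \wedge t}}) \overline{(e_s \overline{e_{s \wedge t}})}$.
We use induction on the length of $t$. The successor step is clear. If $t$ has limit length,
then $[0,s]$ is covered by finitely many of the clopen sets $I_n$. On $I_n \cap [0,s]$ we have
$e_t \overline{e_s} = \lambda_n e_{t_n} \overline{e_s}$. This function is continuous by the
induction hypothesis, since $t_n$ and $s$ are comparable and shorter than $t$.

For (2), suppose $D$ is cofinal above $r$. Choose $t_\sigma \in D \cap \Gamma_r$ recursively,
with $t_{\sigma \cat i} \geq t_\sigma \cat i$, and put $z_\sigma = z(t_\sigma)$. Let $t = t_b$
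be the node assigned to this scheme, and $t_n = t_{b|n}$. Then $e_t(t_n) = \lambda_n$, and so
$z(t_n) \overline{e_t(t_n)} = \zeta_n$.
\end{proof}

\subsection{The circle bundle}

Let $P = \Gamma \times \T$ as a set, and let $\pi : P \to \Gamma$ be the first projection.
For $t \in \Gamma$, consider the bijection
$$
\varphi_t : \pi^{-1}([0,t]) \to [0,t] \times \T, \qquad
\varphi_t(u,z) = \big( u, z \overline{e_t(u)} \big) .
$$
By Lemma \ref{l:twist}(1), the transition maps $\varphi_s \varphi_t^{-1}$ are homeomorphisms
of $[0, s \wedge t] \times \T$. Hence $P$ has a unique topology in which every
$\pi^{-1}([0,t])$ is open and every $\varphi_t$ is a homeomorphism. It is Hausdorff and
locally compact, $\pi$ is continuous, and the sets $\pi^{-1}([0,t])$ are compact.
Note that $\varphi_t$ acts on each fiber as a rotation. We define
$$
K = P \cup \{\infty\}
$$
to be the one-point compactification of $P$. It has a base of cardinality $\cont$, and the
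fibers over the isolated points of $\Gamma$ are $\cont$ disjoint open sets. So the weight
of $K$ is $\cont$.

\begin{lemma}\label{l:fiber}
If $S \subset P$ is closed and $\pi(S)$ is large, then $S$ contains $\pi^{-1}(t)$ for some
$t \in \Gamma$.
\end{lemma}

\begin{proof}
For each $u \in \pi(S)$, choose $z(u)$ with $(u, z(u)) \in S$. Let $(t_n)$ and $t$ be given
by Lemma \ref{l:twist}(2). Every point of $\{t\} \times \T$ is a cluster point of the sequence
$\varphi_t(t_n, z(t_n))$. As $S$ is closed, it contains $\pi^{-1}(t)$.
\end{proof}

\subsection{The algebra}

Let $X$ be the space of functions $x : \Gamma \to \C$ such that $x \overline{e_t}$ is continuous
on $[0,t]$ for every $t$, and $|x|$ vanishes at infinity. We give it the supremum norm.
If $x, y \in X$ and $f \in C_0(\Gamma)$, then $x \overline{y} \in C_0(\Gamma)$ and $fx \in X$.
Therefore
$$
\A = \left\{ \begin{pmatrix} f & x \\ \overline{y} & g \end{pmatrix} :
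f, g \in C_0(\Gamma), \ x, y \in X \right\}
$$
is a $C^*$-algebra of $M_2$-valued functions on $\Gamma$, under the pointwise operations.
It contains $X$ isometrically.

\begin{proposition}\label{p:algebra}
(a) The algebra $\A$ has density $\cont$, its irreducible representations are two-dimensional,
and it satisfies Theorem \ref{t:algebra}(1). It is scattered, and $\A$ and $X$ are Asplund spaces.

(b) $K$ is homeomorphic to a subset of $\ball(X^*)$. Consequently, $K$ is RN.
\end{proposition}

\begin{proof}
(a) Put $v_t = \mathrm{diag}(1, e_t)$. If $V \subset [0,t]$ is compact and open, then by
Lemma \ref{l:twist}(1), the map $a \mapsto v_t a v_t^*$ is a $*$-isomorphism from the ideal
$\{a \in \A : a = 0 \text{ off } V\}$ onto $C(V, M_2)$.

Every compact subset of $\Gamma$ is covered by finitely many intervals $[0,t]$.
So the elements of a given separable subspace of $\A$ all vanish outside a countable open set
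$U = \bigcup_n [0,t_n]$. Partition $U$ into the compact open sets
$V_n = [0,t_n] \setminus \bigcup_{k<n} [0,t_k]$. Conjugation by $v_{t_n}$ on $V_n$ identifies
the ideal $\{a \in \A : a = 0 \text{ off } U\}$ with $C_0(U, M_2)$. This algebra has separable
dual. Hence $\A$ is Asplund, and so scattered; its subspace $X$ is Asplund as well.

The ideals corresponding to $V = [0,t]$ span a dense subspace of $\A$. It follows that any
irreducible representation restricts to an irreducible representation of some $C([0,t], M_2)$,
and is two-dimensional. It also follows that the density is at most $\cont$. It is at least
$\cont$, since $C_0(\Gamma)$ embeds into $\A$.

(b) For $x \in X$ define $\hat{x}(u,z) = \overline{z} x(u)$ and $\hat{x}(\infty) = 0$.
We have $\hat{x} \circ \varphi_t^{-1}(u,w) = \overline{w} \, x(u) \overline{e_t(u)}$, so $\hat{x}$
is continuous on $P$. It is continuous at $\infty$, because the preimages of compact sets
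under $\pi$ are compact. Thus the map sending $p \in K$ to the functional
$x \mapsto \hat{x}(p)$ is continuous from $K$ to $\ball(X^*)$.

Let $x_t$ be the function equal to $e_t$ on $[0,t]$, and to $0$ elsewhere. It belongs to $X$ by
Lemma \ref{l:twist}(1). Moreover, $\hat{x}_t(t,z) = \overline{z}$, while $\hat{x}_t(u,z) = 0$
unless $u \leq t$. These functions separate the points of $K$, so our map is an embedding.
\end{proof}

\begin{remark}
A base more complicated than $[0,\omega_1)$ is needed for a ZFC construction. Under the
Proper Forcing Axiom, every first countable perfect preimage of $\omega_1$ contains a copy of
$\omega_1$ \cite{Bal}. In that case no circle bundle over $[0,\omega_1)$ satisfies the analogue
of Lemma \ref{l:fiber}.
\end{remark}

\section{Measures on scattered spaces}\label{s:measures}

Denote by $\cS$ the class of all continuous images of closed subsets of the spaces $\Prob(L)$,
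where $L$ is a scattered compact space. This class is stable under taking closed subsets and
continuous images. The goal of this section is:

\begin{theorem}\label{t:not S}
The space $K$ does not belong to $\cS$.
\end{theorem}

We rely on three classical facts about scattered compacta (see \cite{PS, Sem}). Their finite
products are scattered. Their continuous images are scattered. Every Radon measure on such a
space is purely atomic.

The first step is to show that the points of $P$ cannot be located, even roughly, by labels
taken from a scattered space.

\begin{proposition}\label{p:labels}
Let $M$ be a scattered compact space, and let $R \subset P \times M$ be closed. Suppose that
each of the sets
$$
R(t,l) = \{ z \in \T : ((t,z), l) \in R \} \qquad (t \in \Gamma, \ l \in M)
$$
has diameter at most $1$. Then the projection of $R$ to $\Gamma$ is not large.
\end{proposition}

\begin{proof}
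Assume that this projection is cofinal above $r$. Consider the set
$$
Q = \big\{ ((t,z), (t,z'), l) : t \in \Gamma, \ l \in M, \ z, z' \in R(t,l) \big\} ,
$$
which is closed in $P \times P \times M$. We abbreviate its points to $(t,z,z',l)$, and say that
such a point lies over $t$. For every $t$, the part of $Q$ lying over $[0,t]$ is compact.
Define $d : Q \to [0,1]$ and $\theta : Q \to P$ by
$$
d(t,z,z',l) = |z - z'|, \qquad \theta(t,z,z',l) = \Big( t, \frac{z+z'}{|z+z'|} \Big) .
$$
Both maps are continuous, since the charts $\varphi_s$ act on the fibers by rotations.

\emph{Step 1: the maximal diameter is attained over a large set.}
For $s \geq r$, let $g(s)$ be the supremum of $d$ on the part of $Q$ lying over $\Gamma_s$.
This part is non-empty, and $g$ is non-increasing. By Lemma \ref{l:tree}(b), $g$ has a constant
value $m \in [0,1]$ on some $\Gamma_{r'}$. Let $Q_0$ be the closed set of those points of $Q$
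which lie over $\Gamma_{r'}$ and satisfy $d = m$.

We claim that the projection of $Q_0$ to $\Gamma$ is cofinal above $r'$. Given $s \geq r'$,
choose successively $s \leq t_1 \leq t_2 \leq \ldots$, and points $c_n \in Q$ over $t_n$, with
$d(c_n) > m - 1/n$. Put $t = \sup_n t_n$. All the $c_n$ lie over $[0,t]$, so they have a cluster
point $c \in Q$. It lies over $t \geq s$, and $d(c) = m$. This proves the claim.

\emph{Step 2: the midpoints fill a fiber.}
The set $S = \theta(Q_0)$ meets each of the open sets $\pi^{-1}([0,t])$ in a compact set.
Therefore $S$ is closed in $P$. By Step 1, $\pi(S)$ is large. Lemma \ref{l:fiber} gives
$t \in \Gamma$ with $\pi^{-1}(t) \subset S$. Necessarily, $t \geq r'$. If $F$ denotes the compact
set of points of $Q_0$ lying over $t$, then $\theta$ maps $F$ onto the circle $\pi^{-1}(t)$.

\emph{Step 3: the label determines the midpoint.}
Let $(t,z,z',l) \in F$. Since $t \geq r'$, the diameter of $R(t,l)$ is at most $m = |z - z'|$.
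All points of $R(t,l)$ are within the angle $\pi/3$ from $z$, so they lie in an arc of length
$2\pi/3$. On such an arc, the distance is a strictly increasing function of the difference of
the arguments. Hence $z$ and $z'$ are the first and the last points of $R(t,l)$ on this arc, in
some order (they coincide if $m = 0$). The pair $\{z, z'\}$ is thus determined by $l$.

It follows that $\theta|_F$ factors through the projection of $F$ onto a closed subset $M_0$ of $M$.
A continuous surjection between compact spaces is a quotient map, so the induced map
$M_0 \to \pi^{-1}(t)$ is continuous. It is onto, by Step 2. The circle is then a continuous image
of a scattered compact space, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:not S}]
Suppose $L$ is a scattered compact space, $C \subset \Prob(L)$ is closed, and $h : C \to K$ is a
continuous surjection. Norms of measures below are total variation norms.

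For $t \in \Gamma$, the set $C_t = h^{-1}(\pi^{-1}([0,t]))$ is compact. The second coordinate of
$\varphi_t \circ h$ is continuous on $C_t$. Hence it is uniformly continuous for the weak$^*$
uniformity, and a fortiori for the norm. So there is $n(t) \in \N$ such that its values at
$\mu, \nu \in C_t$ differ by at most $1$ whenever $\|\mu - \nu\| \leq 1/n(t)$.
By Lemma \ref{l:tree}(a), there are $n \in \N$ and $r \in \Gamma$ for which $\{t : n(t) = n\}$ is
cofinal above $r$. Every $u \geq r$ lies below some $t$ with $n(t) = n$, and $\varphi_t$ rotates
the fiber over $u$. We conclude that, for $\mu, \nu \in C$ and $u \geq r$,
\begin{equation}\label{eq:unif}
h(\mu) = (u,z), \quad h(\nu) = (u,z'), \quad \|\mu - \nu\| \leq \frac1n
\quad \Longrightarrow \quad |z - z'| \leq 1 .
\end{equation}

Let $W$ be the countable set of all finite sequences $w = (w_1, \ldots, w_k)$ of positive rational
numbers with $1 - 1/(2n) \leq \sum_i w_i \leq 1$. For such $w$, the set
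$$
C_w = \Big\{ (\mu, l_1, \ldots, l_k) \in C \times L^k : \mu \geq \sum_{i=1}^k w_i \delta_{l_i} \Big\}
$$
is compact, because the cone of positive measures is weak$^*$ closed. Therefore
$$
R_w = \big\{ (h(\mu), l) : (\mu, l) \in C_w, \ h(\mu) \in \pi^{-1}(\Gamma_r) \big\}
$$
is closed in $P \times L^k$. If $(\mu, l)$ and $(\nu, l)$ both belong to $C_w$, then
$\|\mu - \nu\| \leq 2 (1 - \sum_i w_i) \leq 1/n$. By \eqref{eq:unif}, all the sets $R_w(t,l)$ have
diameter at most $1$. Since $L^k$ is scattered, Proposition \ref{p:labels} shows that the
projection $D_w$ of $R_w$ to $\Gamma$ is not large.

On the other hand, each $\mu \in C$ is purely atomic, so $(\mu, l) \in C_w$ for some $w \in W$ and
some $l$. As $h$ is onto, the sets $D_w$ $(w \in W)$ cover $\Gamma_r$. This contradicts
Lemma \ref{l:tree}(a).
\end{proof}

\section{Asplund spaces and Radon--Nikod\'ym compacta}\label{s:RN}

It remains to derive Theorems \ref{t:algebra} and \ref{t:RN}. In the next two lemmas and in
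the proofs of these theorems, all Banach spaces are regarded as real. This only strengthens the
conclusions: taking real parts identifies the dual ball of a complex space with the dual ball of
the underlying real space, and the complex space $C(L)$ is isomorphic over the reals to the real
space $C(L \times \{0,1\})$.

\begin{lemma}\label{l:dual ball}
Suppose $L$ is a scattered compact space, $Z$ is a subspace of $C(L)$, and an operator
$V : Z \to Y$ has dense range. If a Banach space $E$ embeds isomorphically into $Y$, then
$\ball(E^*) \in \cS$.
\end{lemma}

\begin{proof}
Identify a probability measure on $L \times \{0,1\}$ with a pair $(\nu_0, \nu_1)$ of measures on
$L$. The map $(\nu_0, \nu_1) \mapsto \nu_0 - \nu_1$ sends $\Prob(L \times \{0,1\})$ continuously onto
$\ball(C(L)^*)$, and restriction maps the latter ball onto $\ball(Z^*)$. So $\ball(Z^*) \in \cS$.
Since $V^*$ is injective, $\ball(Y^*)$ is homeomorphic to a closed subset of a multiple of
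$\ball(Z^*)$. Finally, $\ball(E^*)$ is a closed subset of the image of a multiple of $\ball(Y^*)$
under the adjoint of the embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:algebra}]
In view of Proposition \ref{p:algebra}(a), only (2) and the final assertion need proof.
By Proposition \ref{p:algebra}(b) and Theorem \ref{t:not S}, $\ball(X^*) \notin \cS$.
By Lemma \ref{l:dual ball}, $X$ does not embed into any space $Y$ as in (2); nor does
$\A \supset X$. A commutative $C^*$-algebra isomorphic to $\A$ would be Asplund. It would then be
a subspace of $C(L)$ for a scattered compact $L$, which (2) excludes.
\end{proof}

A Banach space is \emph{Asplund generated} if some operator from an Asplund space into it has
dense range. A compact space $K_0$ is RN if and only if $C(K_0)$ is Asplund generated
\cite[Section 1.5]{Fab}. The following lemma is a form of the description of totally disconnected
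RN compacta in \cite{Arv}. We give the short argument.

\begin{lemma}\label{l:zero dim}
Let $K_0$ be a totally disconnected compact space such that $C(K_0)$ is Asplund generated.
Then there are a scattered compact space $L$, a subspace $Z \subset C(L)$, and an operator
$Z \to C(K_0)$ with dense range.
\end{lemma}

\begin{proof}
Let $E$ be an Asplund space, and suppose $V : E \to C(K_0)$ has dense range. For each clopen set
$O \subset K_0$, choose $x_O \in E$ with $\|V x_O - \one_O\| < 1/3$. Put
$\mathcal{O}_n = \{O : \|x_O\| \leq n\}$, and let $L_n$ be the range of the map
$$
\rho_n : K_0 \to \{0,1\}^{\mathcal{O}_n}, \qquad \rho_n(k) = (\one_O(k))_{O \in \mathcal{O}_n} .
$$
If $L_n$ contained a non-empty perfect set, we could split it repeatedly by coordinates. This
would give a countable family $\mathcal{O} \subset \mathcal{O}_n$, and uncountably many points
$k \in K_0$, any two of which are separated by a member of $\mathcal{O}$. The restrictions of the
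corresponding functionals $V^* \delta_k$ to the closed span of $\{x_O : O \in \mathcal{O}\}$ would be
at distance at least $1/(3n)$ from one another. As $E$ is Asplund, this cannot happen.
So each $L_n$ is scattered.

Let $L$ be the one-point compactification of the disjoint union of the spaces $L_n$, and let $Z$
consist of the functions vanishing at the added point. The range of the operator
$f \mapsto \sum_n 2^{-n} (f|_{L_n}) \circ \rho_n$ contains every $\one_O$, hence is dense in $C(K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:RN}]
The space $K$ is RN by Proposition \ref{p:algebra}(b), and (1) is Theorem \ref{t:not S}.
Since $K$ embeds into $\ball(C(K)^*)$, this ball is not in $\cS$. By Lemmas \ref{l:dual ball} and
\ref{l:zero dim}, $C(K)$ does not embed into any Asplund generated space $C(K_0)$ with $K_0$ totally
disconnected.

If $K$ were a continuous image of a totally disconnected RN compact space $K_0$, then $C(K)$ would
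embed into the Asplund generated space $C(K_0)$. This proves (2). For (3), note that $C(K)$ is
Asplund generated, and so is any space $C(K_0)$ isomorphic to it. For complex scalars, apply the
same argument to $K \times \{0,1\}$ and $K_0 \times \{0,1\}$.
\end{proof}

Benyamini \cite{Ben} proved that a complemented subspace of $C[0,1]$ with separable dual is a
quotient of $C(L)$, for some countable compact $L$. There is no non-separable version of this theorem.

\begin{corollary}\label{c:complemented}
The Asplund space $X$ is isometric to a contractively complemented subspace of the complex space
$C(K)$, but it does not embed into a quotient of $C(L)$ for any scattered compact $L$.
\end{corollary}

\begin{proof}
The second assertion was established in the proof of Theorem \ref{t:algebra}. For the first, let
$\T$ act on $K$ by $\lambda \cdot (u,z) = (u, \lambda z)$ and $\lambda \cdot \infty = \infty$.
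The action is continuous. The isometry $x \mapsto \hat{x}$ maps $X$ onto the space of those
$f \in C(K)$ which satisfy $f(\lambda \cdot p) = \overline{\lambda} f(p)$. Indeed, for such $f$ put
$x(u) = f(u,1)$; then $x(u) \overline{e_t(u)} = f(\varphi_t^{-1}(u,1))$ is continuous on $[0,t]$, so
$x \in X$ and $f = \hat{x}$. Averaging $\lambda f(\lambda \cdot p)$ over $\lambda \in \T$ defines a
contractive projection onto this space.
\end{proof}

In particular, $X$ is not isomorphic to any $C(L)$. The first complemented subspace of a
$C(K)$-space with that property is due to Plebanek and Salguero-Alarc\'on \cite{PSA}. Their example
sits inside the space of continuous functions on a scattered compactum, which is impossible for $X$.

Our construction leaves two natural questions open.

\begin{question}
Is every RN compact space a continuous image of a closed subset of the state space of a unital
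scattered $C^*$-algebra?
\end{question}

\begin{question}
Can one prove in ZFC that there is an RN compact space of weight $\aleph_1$ outside the class $\cS$?
Under the Continuum Hypothesis, $K$ is such a space.
\end{question}

\begin{thebibliography}{99}

\bibitem{AD} C.~Akemann and J.~Doner, A nonseparable $C^*$-algebra with only separable abelian
$C^*$-subalgebras, \emph{Bull. London Math. Soc.} 11 (1979), 279--284.

\bibitem{Arv} A.~Arvanitakis, Some remarks on Radon--Nikod\'ym compact spaces,
\emph{Fund. Math.} 172 (2002), 41--60.

\bibitem{AK} A.~Avil\'es and O.~Kalenda, Compactness in Banach space theory -- selected problems,
\emph{Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.} 104 (2010), 337--352.

\bibitem{AvKo} A.~Avil\'es and P.~Koszmider, A continuous image of a Radon--Nikod\'ym compact space
which is not Radon--Nikod\'ym, \emph{Duke Math. J.} 162 (2013), 2285--2299.

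\bibitem{Bal} Z.~Balogh, On compact Hausdorff spaces of countable tightness,
\emph{Proc. Amer. Math. Soc.} 105 (1989), 755--764.

\bibitem{Ben} Y.~Benyamini, An extension theorem for separable Banach spaces,
\emph{Israel J. Math.} 29 (1978), 24--30.

\bibitem{BRW} Y.~Benyamini, M.~E.~Rudin and M.~Wage, Continuous images of weakly compact subsets of
Banach spaces, \emph{Pacific J. Math.} 70 (1977), 309--324.

\bibitem{Chu} C.-H.~Chu, A note on scattered $C^*$-algebras and the Radon--Nikodym property,
\emph{J. London Math. Soc.} 24 (1981), 533--536.

\bibitem{Fab} M.~Fabian, \emph{G\^ateaux differentiability of convex functions and topology.
Weak Asplund spaces}, Wiley, New York, 1997.

\bibitem{GGP} E.~M.~Galego, M.~Gonz\'alez and J.~Pello, On subprojectivity and superprojectivity of
Banach spaces, arXiv:1606.00308.

\bibitem{GK} S.~Ghasemi and P.~Koszmider, Noncommutative Cantor--Bendixson derivatives and scattered
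$C^*$-algebras, arXiv:1611.00221.

\bibitem{GP} M.~Gonz\'alez and J.~Pello, On subprojectivity of $C(K,X)$, arXiv:1903.09549.

\bibitem{Haa} U.~Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras,
\emph{Adv. Math.} 56 (1985), 93--116.

\bibitem{Hay} R.~Haydon, A counterexample to several questions about scattered compact spaces,
\emph{Bull. London Math. Soc.} 22 (1990), 261--268.

\bibitem{Hur} T.~Huruya, A spectral characterization of a class of $C^*$-algebras,
\emph{Sci. Rep. Niigata Univ. Ser. A} 15 (1978), 21--24.

\bibitem{Je} H.~E.~Jensen, Scattered $C^*$-algebras, \emph{Math. Scand.} 41 (1977), 308--314;
Part II, \emph{ibid.} 43 (1978), 308--310.

\bibitem{Ko} P.~Koszmider, Banach spaces of continuous functions with few operators,
\emph{Math. Ann.} 330 (2004), 151--183.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, Berlin, 1977.

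\bibitem{LPP} H.~P.~Lotz, N.~T.~Peck and H.~Porta, Semi-embeddings of Banach spaces,
\emph{Proc. Edinburgh Math. Soc.} 22 (1979), 233--240.

\bibitem{Nam} I.~Namioka, Radon--Nikod\'ym compact spaces and fragmentability,
\emph{Mathematika} 34 (1987), 258--281.

\bibitem{OS} T.~Oikhberg and E.~Spinu, Subprojective Banach spaces, arXiv:1401.4231.

\bibitem{PS} A.~Pe{\l}czy\'nski and Z.~Semadeni, Spaces of continuous functions III,
\emph{Studia Math.} 18 (1959), 211--222.

\bibitem{PSA} G.~Plebanek and A.~Salguero-Alarc\'on, The complemented subspace problem for
$C(K)$-spaces: a counterexample, \emph{Adv. Math.} 426 (2023), 109103.

\bibitem{Sem} Z.~Semadeni, \emph{Banach spaces of continuous functions I}, PWN, Warsaw, 1971.

\bibitem{Whi} R.~J.~Whitley, Strictly singular operators and their conjugates,
\emph{Trans. Amer. Math. Soc.} 113 (1964), 252--261.

\end{thebibliography}

\end{document}
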